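\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sG}{\mathscr G}
\newcommand{\sB}{\mathscr B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TB}{T_{\mathrm B}}
\newcommand{\PB}{\Phi_{\mathrm B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\divg}{div}
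\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Stability for the best Sobolev inequalities]
{Sharp Gradient Stability for the Best Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $1<p<n$. The best Sobolev inequality of a domain gives the least
$L^p$ norm of the gradient that is compatible with prescribed critical norms in
the interior and on the boundary. We prove its sharp stability on the half-space,
for every value of the trace, and on the ball, for every value below the
isoperimetric threshold: the deficit controls the gradient distance to the
minimizers with the optimal power $\max\{2,p\}$. On the half-space this was known
for $p=2$, and for other $p$ only at the single value of the trace that
corresponds to the Sobolev trace inequality. We also show that the comparison
theorem of Maggi and Villani between a general domain and the ball is stable with
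the optimal exponent, jointly in the function and in the domain. The proofs rest
on optimal transport and use neither spectral analysis nor compactness.
\end{abstract}

\maketitle

\section{Introduction}

Once the extremals of a sharp inequality are known, one would like to bound the
distance from a function to the extremals in terms of its deficit, in the
strongest norm and with the best power. For the Sobolev inequality and for the
Sobolev trace inequality this has been achieved for all $1<p<n$, by Figalli and
Zhang \cite{FZ} and by Ma, Zhang and Zhou \cite{MZZ}. These two inequalities are
particular members of a one-parameter family, which describes the exact relation
between the gradient norm, the interior norm and the boundary norm of a function.
Here we prove sharp stability along the whole family. The method also allows the
domain to vary.

Throughout, $n\ge2$, $1<p<n$, and
\[
 p^*:=\frac{np}{n-p},\qquad p_*:=\frac{(n-1)p}{n-p},\qquad
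 p':=\frac p{p-1},\qquad n':=\frac n{n-1},\qquad \gamma:=\frac{n-p}p .
\]

\subsection{The two classical inequalities and their stability}

The extremals of the Sobolev inequality on $\R^n$ were found by Aubin and Talenti
\cite{Aubin,Talenti}, and the stability problem goes back to Brezis and Lieb
\cite{BL}. Bianchi and Egnell \cite{BE} solved it for $p=2$. For general $p$,
estimates with non-optimal powers were obtained in \cite{CFMP,FN,N20}, and the
optimal power $\max\{2,p\}$ of the gradient distance in \cite{FZ}. The dependence
of the constant on the dimension is studied in \cite{DEFFL,ZZ}.

On the half-space, the sharp trace inequality is due to Escobar \cite{Escobar} for
$p=2$ and to Nazaret \cite{Nazaret} in general. Its stability was proved by Ho
\cite{Ho} for $p=2$ and in \cite{MZZ} for $1<p<n$ and $n\ge3$, again with the power
$\max\{2,p\}$. The core of \cite{MZZ} is a delicate determination of the first two
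eigenspaces of a weighted Steklov problem. Yu and Zhou \cite{YZ} have obtained the
corresponding one-bubble estimate for critical points.

\subsection{The best Sobolev inequalities and previous results}

Let $\Om$ be a half-space or a bounded open set with Lipschitz boundary. We write
$\dot W^{1,p}(\Om)$ for the space of $u\in L^{p^*}(\Om)$ with
$\nabla u\in L^p(\Om)$. Following Maggi and Villani \cite{MV}, for $T>0$ set
\begin{gather*}
 \cA_\Om(T):=\bigl\{u\in\dot W^{1,p}(\Om):\
 \|u\|_{L^{p^*}(\Om)}=1,\ \|u\|_{L^{p_*}(\partial\Om)}=T\bigr\},\\
 \Phi_\Om(T):=\inf\bigl\{\|\nabla u\|_{L^p(\Om)}:\ u\in\cA_\Om(T)\bigr\},
\end{gather*}
and let $\M_\Om(T)$ be the set of minimizers. Any inequality among the three norms
on $\Om$ is a lower bound for $\Phi_\Om$, which explains the name \emph{best
Sobolev inequality}. The function $\Phi_\Om$ does not change if $\Om$ is translated
or dilated. The minimizers are known explicitly in two cases, and in both they are
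built from
\begin{equation}\label{eq:WU}
 W(y):=b+\frac{|y|^{p'}}{p'},\qquad U:=W^{-\gamma},\qquad b\in\R .
\end{equation}

\smallskip\noindent\textbf{The half-space.}
Carlen and Loss \cite{CL} for $p=2$, and Maggi and Neumayer \cite{MN} for all $p$,
proved the following. For every $T>0$ there are $b,s\in\R$ such that $W>0$ on the
closure of $K=\{y_n>s\}$ and $\|U\|_{L^{p_*}(\partial K)}=T\|U\|_{L^{p^*}(K)}$. The
set $\M_K(T)$ consists of $\pm U/\|U\|_{L^{p^*}(K)}$ and of their images under the
translations and dilations that preserve $K$. The limit $T\to0$ gives the Sobolev
inequality. The case $b=0$ occurs for one value $T=T_{\mathrm E}$ and gives the
trace inequality. One has $b>0$ for $T<T_{\mathrm E}$ and $b<0$ for
$T>T_{\mathrm E}$.

\smallskip\noindent\textbf{The ball.}
Write $\PB$ for the function $\Phi$ of a ball, and let
$\TB:=(n|B_1|^{1/n})^{1/p_*}$ be the value of $T$ for a constant function on a
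ball. For $0<T<\TB$ the positive minimizer on a ball $B$, denoted $v_B$, is a
normalized and rescaled copy of the restriction of $U$, with $b=1$, to a suitable
ball $B_\varrho$ centered at the origin. Maggi and Villani \cite{MV} proved that
\begin{equation}\label{eq:MV}
 \Phi_\Om(T)\ge\PB(T)\qquad\text{for every }\Om\text{ and every }0<T<\TB ,
\end{equation}
and used this to answer a question from \cite{BL}. Rigidity in \eqref{eq:MV} was
studied by Maggi, Neumayer and Tomasetti \cite{MNT}.

\smallskip
For the half-space and $p=2$, Fan, Li and Zhang \cite{FLZ} proved a local quadratic
stability estimate. Neumayer \cite{N26} then proved qualitative stability for all
$p$ and $T$, which makes the estimate for $p=2$ global. To our knowledge no rate
was known for $p\ne2$ and $T\ne T_{\mathrm E}$. Our main result gives the optimal
one.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1<p<n$. Suppose that $\Om$ is a half-space and $T>0$, or that
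$\Om$ is a ball and $0<T<\TB$. There is $c=c(n,p,T)>0$ such that, for all
$u\in\cA_\Om(T)$,
\begin{equation}\label{eq:main}
 \|\nabla u\|_{L^p(\Om)}-\Phi_\Om(T)\ge
 c\inf_{v\in\M_\Om(T)}
 \left(\frac{\|\nabla(u-v)\|_{L^p(\Om)}}{\|\nabla u\|_{L^p(\Om)}}\right)^{\max\{2,p\}} .
\end{equation}
The exponent $\max\{2,p\}$ cannot be lowered.
\end{theorem}

We prove a stronger statement, Theorem~\ref{thm:strong}, in which the trace is not
prescribed. It contains the stability theorem of \cite{MZZ}, now also for $n=2$
(Corollary~\ref{cor:trace}). It also yields the coercivity of the second variation
at every minimizer (Corollary~\ref{cor:nondeg}).

The next two theorems quantify \eqref{eq:MV}. The constant in the first one does
not depend on the domain.

\begin{theorem}\label{thm:joint}
Let $0<T<\TB$. There is $c=c(n,p,T)>0$ such that, for every bounded Lipschitz open
set $\Om$ and every nonnegative $u\in\cA_\Om(T)$,
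\[
 \|\nabla u\|_{L^p(\Om)}-\PB(T)\ge c\,\inf_B
 \left(\|\one_\Om u-\one_Bv_B\|_{L^{p^*}(\R^n)}^{p^*}
 +\frac{\|\one_\Om\nabla u-\one_B\nabla v_B\|_{L^p(\R^n)}^p}
       {\|\nabla u\|_{L^p(\Om)}^p}\right)^2 ,
\]
where the infimum is taken over all balls. The exponent $2$ cannot be lowered.
\end{theorem}

Let $\alpha(\Om):=\inf\{|\Om\triangle B|/|\Om|:\ B\text{ a ball},\ |B|=|\Om|\}$ be
the Fraenkel asymmetry. For connected $\Om$, let $C_\Om$ be the best constant in
the scale-invariant inequality
$\inf_{t\in\R}\|\chi-t\|_{L^{n'}(\Om)}\le C_\Om\|\nabla\chi\|_{L^1(\Om)}$.

\begin{theorem}\label{thm:domain}
Let $0<T<\TB$. Every bounded open convex set $\Om$ satisfies
\[
 \Phi_\Om(T)\ge\PB(T)+c\,\alpha(\Om)^2
\]
with $c=c(n,p,T)>0$. The same inequality holds for every bounded connected
Lipschitz open set, with $c$ depending also on an upper bound for $C_\Om$. The
exponent $2$ cannot be lowered.
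\end{theorem}

The constants are obtained without compactness, so they could in principle be
computed. We do not study their behavior at the ends of the ranges of $T$.

\begin{remark}[Optimality of the exponents]\label{rem:sharp}
Let $\Om,T$ be as in Theorem~\ref{thm:main}, let $v\in\M_\Om(T)$ be positive, and
let $0\ne\psi\in C_c^\infty(\Om)$ vanish near the critical point of $v$, if there
is one. Perturbations supported in $\Om$ leave the trace unchanged. A small error
$\eta$ in $\int|u|^{p^*}$ can be removed by adding an $O(\eta)$ multiple of a fixed
nonnegative bump, which changes the energy by $O(\eta)$. We make this correction in
the next two examples, which follow \cite{FZ,MZZ}.

If $\int v^{p^*-1}\psi=0$, then $v+\eps\psi$ has deficit $O(\eps^2)$ by the
Euler--Lagrange equation \eqref{eq:EL}. Its distance from $\M_\Om(T)$ is at least
$c\eps$, because no nonzero tangent vector to $\M_\Om(T)$ has compact support. So
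the exponent in \eqref{eq:main} is at least $2$.

Next take $v+\eps\lambda^{-\gamma}\psi(x_0+(\cdot-x_0)/\lambda)$ with $x_0\in\Om$.
As $\lambda\to0$, the energy increases by $\eps^p\int|\nabla\psi|^p+o(1)$ and
$\int|u|^{p^*}$ by $\eps^{p^*}\int|\psi|^{p^*}+o(1)$. For small $\lambda$ the
deficit is thus $O(\eps^p)$ and the distance is at least $c\eps$. So the exponent is
at least $p$.

Finally let $B$ be centered at the origin,
$A_\eps=\operatorname{diag}(e^\eps,e^{-\eps},1,\dots,1)$, $\Om=A_\eps^{-1}B$ and
$u=v_B\circ A_\eps$. The three norms of $u$ are smooth even functions of $\eps$.
Both constraints are restored by adding an $O(\eps^2)$ constant and an $O(\eps^2)$
multiple of a bump. The left side in Theorem~\ref{thm:joint} is then $O(\eps^2)$,
while $|\Om\triangle B'|\ge c\eps$ for every ball $B'$. This shows that the
exponent $2$ is optimal in Theorems~\ref{thm:joint} and~\ref{thm:domain}.
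\end{remark}

\subsection{Main difficulties and new ideas}

The route of \cite{FZ,MZZ} would require the kernel of a linearized $p$-Laplace
problem for each $T$. The weights are radial about a point that is in general not
on the boundary, so variables do not separate, and the two Lagrange multipliers
change sign along the family. Moreover, linearization gives no direct access to
rough perturbations of the domain.

We work instead with the transport proof of the inequalities
\cite{CNV,MV,Nazaret,MN}, written in the variable $w=u^{-1/\gamma}$ as in
\cite{BCFGG}. Let $S$ be the Brenier map from $w^{-n}\,dx$ to $W^{-n}\,dy$. The
deficit controls two quantities: the distance from $DS$ to a multiple
$\kappa\,\Id$ of the identity, and the difference $\nabla w-\nabla W(S)$. For $p=1$
this kind of information leads to sharp stability \cite{FMP10,FMP13}. For $p>1$
there are two obstacles.

\smallskip\noindent\textbf{The first difficulty: the factor $\kappa$ is an unknown
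function.}
In the isoperimetric problem $\kappa$ is constant. Here $\kappa=W(S)/w$, and the
key observation is the formula
\[
 w\,\nabla\log\kappa=\kappa^{-1}DS\,\nabla W(S)-\nabla w .
\]
The right side is small by the two controls above. To integrate this information
we need a Poincar\'e inequality for the unknown weight $w^{1-n}$. Adapting an idea
of Figalli, Maggi and Pratelli \cite{FMP10}, we derive one, up to an error of the
size of the deficit, from strict subadditivity.

\smallskip\noindent\textbf{The second difficulty: the control degenerates where $u$
is small.}
This obstacle is pointed out in \cite{N26}. We avoid that region altogether. The
restriction of $u$ to a set $\{|S|<r\}$ turns out to be almost optimal for a
problem with a bounded target, with a comparable deficit. This gives a local $L^1$
estimate with the sharp rate. An interpolation inequality,
Lemma~\ref{lem:interp}, then upgrades it to a global gradient estimate. Passing
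from a weak to a strong distance through the Taylor remainders is an idea of
\cite{FN,N20}. Splitting according to the size of $|u-U|/U$ and testing the
equation of $U$ are ideas of \cite{FZ}.

\subsection{Outline of the proof}

Section~\ref{sec:identity} records the transport identity.
Section~\ref{sec:rigidity} proves the local $L^1$ estimate for an arbitrary domain
and an arbitrary convex target. Section~\ref{sec:gradient} passes to the gradient
distance on the half-space and on the ball. The main theorems are deduced in
Section~\ref{sec:proofs}.

\section{The transport identity}\label{sec:identity}

\subsection{Notation and elementary inequalities}

We write $B_r$ for the ball of radius $r$ centered at the origin, $\partial^*E$ for
the reduced boundary of $E$, $\nu$ for the outer normal, and
$h_L(\nu)=\sup_{y\in L}y\cdot\nu$ for the support function of $L$. Boundary
integrals are taken with respect to surface measure. We use the basic theory of
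sets of finite perimeter as in \cite{AFP,Maggi}. For $X,Y\in\R^n$, $a>0$, $z\ge0$,
$t\in\R$ and $q>1$, set
\begin{gather*}
 \sG_p(X,Y):=|X+Y|^p-|X|^p-p|X|^{p-2}X\cdot Y,\qquad
 N(a,z):=(a+z)^{p-2}z^2,\\
 \sB_q(a,t):=|a+t|^q-a^q-qa^{q-1}t .
\end{gather*}
Taylor's formula and homogeneity give the well-known estimates
\begin{equation}\label{eq:GB}
 \sG_p(X,Y)\asymp_p N(|X|,|Y|),\qquad
 \sB_q(1,t)\asymp_q\min\{1,t^2\}+(|t|-1)_+^q ;
\end{equation}
see \cite[Lemma 4.1]{MZZ} for the first one.

\begin{lemma}\label{lem:elem}
For $a>0$, $z\ge0$, $0\le\phi\le1$ and $\eps>0$,
\begin{align}
 a^{p-1}z\phi&\le\eps a^p\phi^2+C_\eps N(a,z),\label{eq:Y1}\\
 z\phi&\le\eps N(a,z)+C_\eps(1+a^{2-p})\phi^2,\label{eq:Y2}\\
 z^p&\le CN(a,z)+\min\{a,z\}^p .\label{eq:Y3}
\end{align}
If $A$ is symmetric and positive definite with $\det A=1$, and $|e|=1$, then
\begin{equation}\label{eq:matrix}
 |Ae|-Ae\cdot e\le C\min\{|A-\Id|,|A-\Id|^2\}\le C(\tr A-n).
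\end{equation}
\end{lemma}

\begin{proof}
If $z\le a$ or $p\ge2$, then $N\ge ca^{p-2}z^2$, and \eqref{eq:Y1} and
\eqref{eq:Y2} follow from Cauchy's inequality. If $z>a$, then $N\ge cz^p$, which
proves \eqref{eq:Y3}. If $z>a$ and $p<2$, use $a^{p-1}z\phi\le z^p$ and
$z\phi\le\eps z^p+C_\eps\phi^{p'}$, and note that $p'>2$.

In \eqref{eq:matrix}, the left side is always at most $2|A-\Id|$. It also equals
$|Ae-(Ae\cdot e)e|^2/(|Ae|+Ae\cdot e)$, which is at most $|A-\Id|^2$ when
$|A-\Id|\le1/2$. The second inequality holds because
$\tr A-n=\sum_i(\beta_i-1-\log\beta_i)$, where $\beta_i$ are the eigenvalues.
\end{proof}

\subsection{The identity}

Fix $b\in\R$, let $W,U$ be as in \eqref{eq:WU}, and put $g:=W^{-n}=U^{p^*}$. A
\emph{target} is a bounded open convex set on whose closure $W>0$. Given a positive
function $w\in C^\infty(\R^n)$, put
\[
 u:=w^{-\gamma},\qquad f:=w^{-n}=u^{p^*},\qquad \mu:=f\,dx .
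\]
For a target $L$ and a bounded set $E$ of finite perimeter, define
\[
 J_L(E):=(n-1)\int_E\Bigl(\frac{|\nabla w|^p}p-b\Bigr)d\mu
 +\int_{\partial^*E}h_L(\nu)\,w^{1-n},\qquad I_L:=\int_LW^{1-n}\,dy .
\]
Since $\nabla u=-\gamma f^{1/p}\nabla w$,
\begin{equation}\label{eq:Ju}
 J_L(E)=\frac{n-1}{p\gamma^p}\int_E|\nabla u|^p-(n-1)b\int_Eu^{p^*}
 +\int_{\partial^*E}h_L(\nu)\,u^{p_*}.
\end{equation}
A \emph{rescaling} replaces $w$ by $\lambda^{-1}w(\lambda\cdot+x_0)$, hence $u$ by
$\lambda^\gamma u(\lambda\cdot+x_0)$, and $E$ by $(E-x_0)/\lambda$. It preserves
each of the three integrals in \eqref{eq:Ju}.

We use the theorems of Brenier \cite{Brenier} and Caffarelli \cite{Caffarelli} in
the following form; see also \cite[Section 3]{DPF}. Let $\Om$ be a bounded
Lipschitz open set and $K$ a target, and let $m:=\mu(\Om)/\int_Kg$. Then there is a
Lipschitz convex function on $\R^n$ whose gradient $S$ pushes $\one_\Om\mu$ forward
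to $m\,g\one_K\,dy$, belongs to $C^1(\Om;K)$, and satisfies
$m\,g(S)\det DS=f$ in $\Om$. The Hessian of a convex function is a locally finite
measure, so $S\in W^{1,1}(\Om)\cap L^\infty(\Om)$. Set
\[
 \kappa:=\frac{W(S)}w,\qquad A:=\frac{DS}\kappa .
\]
The matrix $A$ is symmetric and positive definite, and $\det A=1/m$.

We shall apply the divergence theorem to bounded continuous fields in
$W^{1,1}(\Om)$ on sets $F\subset\Om$ of finite perimeter. On
$\partial^*F\cap\partial\Om$ the field is understood as its trace, and
$\nu_F=\nu_\Om$ almost everywhere there.

\begin{lemma}[Transport identity]\label{lem:identity}
Suppose that $m=1$, that $L\subset K$ is a target, and that $F:=S^{-1}(L)\cap\Om$
has finite perimeter. Then
\begin{equation}\label{eq:identity}
\begin{split}
 J_L(F)-I_L={}&\int_FW(S)(\tr A-n)\,d\mu
 +\frac{n-1}p\int_F\sG_p\bigl(\nabla W(S),\nabla w-\nabla W(S)\bigr)\,d\mu\\
 &+\int_{\partial^*F}\bigl(h_L(\nu)-S\cdot\nu\bigr)w^{1-n},
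\end{split}
\end{equation}
and the three integrands are nonnegative.
\end{lemma}

\begin{proof}
We have $w^{1-n}\divg S=fW(S)\tr A$. The divergence theorem gives
\begin{equation}\label{eq:div}
 \int_FW(S)\tr A\,d\mu=(n-1)\int_F\nabla w\cdot S\,d\mu
 +\int_{\partial^*F}w^{1-n}S\cdot\nu .
\end{equation}
Since $|\nabla W(y)|^{p-2}\nabla W(y)=y$,
\begin{equation}\label{eq:young}
 \frac1p\,\sG_p\bigl(\nabla W(y),\xi-\nabla W(y)\bigr)
 =\frac{|\xi|^p}p-b+W(y)-\xi\cdot y .
\end{equation}
Together with $\int_FW(S)\,d\mu=I_L$, these formulas give \eqref{eq:identity}. The
signs follow from $\det A=1$, from convexity, and from $S(F)\subset L$.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $L$ be a target and $E$ a bounded set of finite perimeter, and let
$m:=\mu(E)/\int_Lg$. Then
\[
 J_L(E)\ge\bigl(nm^{1/n'}-(n-1)m\bigr)I_L .
\]
\end{lemma}

\begin{proof}
Suppose first that $E$ is smooth, open and nonempty, and let $S$ be the map
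associated with $E$ and $L$. Then $\tr A\ge nm^{-1/n}$ and
$\int_EW(S)\,d\mu=mI_L$. Formula \eqref{eq:div} holds with $F=E$. By
\eqref{eq:young} it yields $nm^{1/n'}I_L\le J_L(E)+(n-1)mI_L$. A general $E$ is the
$L^1$ limit of uniformly bounded smooth sets whose perimeters converge to that of
$E$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, $J_L$ converges
along this sequence.
\end{proof}

\section{Quantitative rigidity of the transport map}\label{sec:rigidity}

The constants in the next proposition depend neither on the domain nor on the
diameter of the target.

\begin{proposition}\label{prop:rigidity}
Let $K$ be a target and $R>1$, and suppose that $K\cap B_{R-1}$ contains a ball of
center $y_0$ and radius $r_0$. Let $\Om$ be a bounded Lipschitz open set with
\[
 \mu(\Om)=\int_Kg,\qquad J_K(\Om)\le I_K+\delta,\qquad 0<\delta\le1 .
\]
After a rescaling of $(w,\Om)$, the following statements hold, with $C$ and
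$\delta_0>0$ depending only on $n,p,b,R,r_0$ and $\inf_KW$.
\begin{enumerate}
\item[(i)] There are an open set $F\subset\Om$ and $r\in(R,2R)$ such that, with
$L:=K\cap B_r$,
\[
 \|f\one_F-g\one_L\|_{L^1(\R^n)}\le C\sqrt\delta .
\]
\item[(ii)] If $\Om$ is convex and $\delta\le\delta_0$, then
$|(\Om\triangle K)\cap B_{R-1}|\le C\sqrt\delta$. If moreover
$K\subset B_{(R-1)/2}$, then $|\Om\triangle K|\le C\sqrt\delta$.
\item[(iii)] If $K\subset B_R$, then $F=\Om$, $L=K$, and
\[
 \|\one_\Om\nabla u-\one_K\nabla U\|_{L^p(\R^n)}^p\le C\sqrt\delta .
\]
In this case there is also $\chi\in W^{1,1}(\Om)$ with
$\|\nabla\chi\|_{L^1(\Om)}+\|\chi\one_\Om-\one_K\|_{L^1(\R^n)}\le C\sqrt\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the map associated with $\Om$ and $K$. Each of the three terms in
\eqref{eq:identity}, for $F=\Om$ and $L=K$, is at most $\delta$.

\smallskip\noindent\textbf{Step 1: localization in the target.}
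Where $S\ne0$, put $e:=S/|S|$. Then $\nabla|S|=\kappa Ae\ne0$. For almost every
$r$, the open set $\{x\in\Om:|S(x)|<r\}$ has finite perimeter. Its boundary in
$\Om$ is the $C^1$ hypersurface $\{|S|=r\}$, with normal $\nu=Ae/|Ae|$. The coarea
formula and \eqref{eq:matrix} give
\[
 \int_R^{2R}\!\int_{\Om\cap\{|S|=r\}}(1-e\cdot\nu)\,w^{1-n}\,dr
 =\int_{\Om\cap\{R<|S|<2R\}}W(S)\bigl(|Ae|-Ae\cdot e\bigr)\,d\mu\le C\delta .
\]
Choose such an $r\in(R,2R)$ for which the inner integral is at most $C\delta$, and
set
\[
 F:=\{x\in\Om:|S(x)|<r\},\qquad L:=K\cap B_r,\qquad
 \omega:=h_L(\nu)-S\cdot\nu\quad\text{on }\partial^*F .
\]
We have $\omega\le r(1-e\cdot\nu)$ on $\partial^*F\cap\Om$, and
$\omega\le h_K(\nu)-S\cdot\nu$ on $\partial^*F\cap\partial\Om$. Hence, by
Lemma~\ref{lem:identity}, $\omega\ge0$ and
\begin{equation}\label{eq:local}
 \int_{\partial^*F}\omega\,w^{1-n}\le C\delta,\qquad J_L(F)\le I_L+C\delta .
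\end{equation}

The numbers $\mu(F)$ and $I_L$ lie between two positive constants. So does $W(S)$
on $F$, and $|\nabla W(S)|\le C$ there. Put
\[
 a:=|\nabla W(S)|=|S|^{1/(p-1)},\qquad z:=|\nabla w-\nabla W(S)|,\qquad
 \cR:=|A-\Id|+z .
\]
By \eqref{eq:matrix} and by \eqref{eq:Y2} with $\phi=\sqrt\delta$,
\[
 \sqrt\delta\,\cR\le C\bigl(\tr A-n+N(a,z)+(1+a^{2-p})\delta\bigr).
\]
Since $(2-p)/(p-1)>-1$, we have
$\int_Fa^{2-p}\,d\mu=\int_L|y|^{(2-p)/(p-1)}g\,dy\le C$. Therefore
\begin{equation}\label{eq:R}
 \int_FN(a,z)\,d\mu\le C\delta,\qquad \int_F\cR\,d\mu\le C\sqrt\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2: a Poincar\'e inequality.}
Let $E\subset F$ have finite perimeter, and suppose that
$m:=\mu(E)/\mu(F)\le1/2$. The set of points of density one of $F$ is $F$ itself,
because $\Om$ is Lipschitz and $\partial F\cap\Om$ is of class $C^1$. Hence
\[
 J_L(E)+J_L(F\setminus E)
 =J_L(F)+\int_{F\cap\partial^*E}\bigl(h_L(\nu)+h_L(-\nu)\bigr)w^{1-n}.
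\]
Apply Lemma~\ref{lem:mass} to $E$ and to $F\setminus E$, and use \eqref{eq:local}:
\[
 nI_L\bigl(m^{1/n'}+(1-m)^{1/n'}-1\bigr)\le C\delta+4R\int_{F\cap\partial^*E}w^{1-n}.
\]
By concavity, the left side is at least $c\,\mu(E)$. We use this for superlevel
sets and integrate with the coarea formula. The conclusion is that
\begin{equation}\label{eq:poincare}
 \int_F\theta\,d\mu\le C\int_F|\nabla\theta|\,w^{1-n}\,dx+C\delta
\end{equation}
for every $\theta\in W^{1,1}(\Om)$ with $0\le\theta\le1$ and
$\mu(F\cap\{\theta>0\})\le\mu(F)/2$.

\smallskip\noindent\textbf{Step 3: the scale and the center.}
Differentiating $\kappa=W(S)/w$, we find
\begin{equation}\label{eq:kappa}
 w^{1-n}\nabla\log\kappa=f\,\bigl(A\nabla W(S)-\nabla w\bigr).
\end{equation}
On $F$ the right side is bounded by $Cf\cR$. A dilation multiplies $\kappa$ by a
constant, and a translation adds a constant vector to $S-x$. We rescale so that $0$
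is a median, with respect to $\one_F\mu$, first of $\log\kappa$ and then of each
$S_i-x_i$. This does not affect the previous steps. Define
\[
 \Theta_1:=\min\{1,|\log\kappa|\},\qquad \Theta_2:=\min\{1,|S-x|\},\qquad
 \Theta:=1-(1-\Theta_1)(1-\Theta_2).
\]
Then $\max\{\Theta_1,\Theta_2\}\le\Theta\le1$, and these functions belong to
$W^{1,1}(\Om)$. Apply \eqref{eq:poincare} to $\min\{1,(\log\kappa)_\pm\}$. By
\eqref{eq:kappa} and \eqref{eq:R},
\[
 \int_F\Theta_1\,d\mu+\int_F|\nabla\Theta_1|\,w^{1-n}\le C\sqrt\delta .
\]
On $F\cap\{\Theta_1<1\}$ we have $\kappa\asymp1$, hence $w\asymp1$, and
$|DS-\Id|\le C(\cR+\Theta_1)$. Therefore
\[
 \int_{F\cap\{\Theta_1<1\}}|DS-\Id|\,w^{1-n}\le C\sqrt\delta .
\]
Now apply \eqref{eq:poincare} to the $2n$ functions
$(1-\Theta_1)\min\{1,(S_i-x_i)_\pm\}$, whose sum dominates
$(1-\Theta_1)\Theta_2$. Since $\Theta=\Theta_1+(1-\Theta_1)\Theta_2$, we obtain
\begin{equation}\label{eq:Theta}
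 \int_F\Theta\,d\mu+\int_F|\nabla\Theta|\,w^{1-n}\le C\sqrt\delta .
\end{equation}

\smallskip\noindent\textbf{Step 4: the boundary.}
On $F$,
\[
 \bigl|\divg\bigl(w^{1-n}(S-y_0)\bigr)\bigr|
 =f\,\bigl|W(S)\tr A-(n-1)\nabla w\cdot(S-y_0)\bigr|\le Cf(1+\cR).
\]
On $\partial^*F$ we have $(S-y_0)\cdot\nu\ge r_0-\omega$, since $L$ contains the
ball of center $y_0$ and radius $r_0$. Apply the divergence theorem to
$\Theta w^{1-n}(S-y_0)$. By \eqref{eq:local}, \eqref{eq:R} and \eqref{eq:Theta},
\begin{equation}\label{eq:bdry}
 \int_{\partial^*F}\Theta\,w^{1-n}\le C\sqrt\delta .
\end{equation}

\smallskip\noindent\textbf{Step 5: proof of (i).}
Let $Z:=\nabla(\frac12\dist(\cdot,L)^2)$. This field is Lipschitz, and
$\divg Z\ge\one_{\R^n\setminus L}$ almost everywhere because $L$ is convex. On
$F\cap\{\Theta<1\}$ we have $|Z|\le|S-x|\le\Theta$ and $w\asymp1$. The divergence
theorem for $(1-\Theta)w^{1-n}Z$ gives
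\[
 \int_{F\setminus L}(1-\Theta)w^{1-n}
 \le\int_{\partial^*F}\Theta w^{1-n}+\int_F|\nabla\Theta|w^{1-n}
 +(n-1)\int_F\Theta|\nabla w|\,d\mu\le C\sqrt\delta ,
\]
where we used $\Theta|\nabla w|\le C\Theta+\cR$. With \eqref{eq:Theta}, this gives
$\mu(F\setminus L)\le C\sqrt\delta$.

On $F\cap L$ we have $f/g=(\kappa W(x)/W(S))^n$. Since $\log W$ is Lipschitz on
$L$, it follows that $(1-g/f)_+\le C\Theta$ there. The functions $f\one_F$ and
$g\one_L$ have the same integral, so
\[
 \|f\one_F-g\one_L\|_{L^1}=2\int(f\one_F-g\one_L)_+
 \le2\mu(F\setminus L)+C\int_F\Theta\,d\mu\le C\sqrt\delta .
\]

\smallskip\noindent\textbf{Step 6: proof of (ii).}
Let $\chi:=(1-\Theta)\one_F$. Recall that $f\asymp1$ on $\{\chi>0\}$ and
$g\asymp1$ on $L$. By (i) and \eqref{eq:Theta},
\begin{equation}\label{eq:chi}
 \|\chi-\one_L\|_{L^1(\R^n)}
 \le C\mu(F\setminus L)+|L\setminus F|+C\int_{F\cap L}\Theta g\le C\sqrt\delta,
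 \qquad \int_F|\nabla\chi|\le C\sqrt\delta .
\end{equation}
Put $\Om_*:=\Om\cap B_{R-1}$. Near a point of $\Om_*\cap\partial F$ we have
$|S-x|>1$, hence $\chi=0$. Thus $\chi\in W^{1,1}(\Om_*)$, and
$\|\nabla\chi\|_{L^1(\Om_*)}\le C\sqrt\delta$.

If $\Om$ is convex, the $L^1$ Poincar\'e inequality holds on $\Om_*$ with a constant
at most its diameter \cite{AD}. So the mean $t$ of $\chi$ on $\Om_*$ satisfies
\[
 (1-t)\,|\Om_*\cap K|+t\,|\Om_*\setminus K|=\int_{\Om_*}|\one_K-t|\le C\sqrt\delta .
\]
By (i), $|(K\cap B_{R-1})\setminus\Om|\le C\sqrt\delta$. For small $\delta$ we thus
have $|\Om_*\cap K|\ge c$, then $t\ge1/2$, and finally
$|\Om_*\setminus K|\le C\sqrt\delta$. This is the first claim.

For small $\delta$, the convex set $\Om$ must contain the ball of center $y_0$ and
radius $r_0/2$. Suppose that $K\subset B_{(R-1)/2}$. If $\Om$ met
$\partial B_{R-1}$, convexity would give $|\Om_*\setminus K|\ge c$. Hence
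$\Om=\Om_*$, and the second claim follows.

\smallskip\noindent\textbf{Step 7: proof of (iii).}
If $K\subset B_R$, then $F=\Om$ and $L=K$, and \eqref{eq:chi} is the assertion on
$\chi$. Next, $-\gamma^{-1}(\one_\Om\nabla u-\one_K\nabla U)$ equals
\[
 \one_\Om f^{1/p}\bigl(\nabla w-\nabla W(S)\bigr)
 +\one_\Om f^{1/p}\bigl(\nabla W(S)-\one_K\nabla W\bigr)
 +\bigl(\one_\Om f^{1/p}-g^{1/p}\bigr)\one_K\nabla W .
\]
We bound the $p$-th power of each term. For the first, $z^p\le C(N(a,z)+z)$ by
\eqref{eq:Y3}, and we use \eqref{eq:R}. For the second, $\nabla W$ is H\"older
continuous on $K$ with exponent $\min\{1,1/(p-1)\}\ge1/p$. So the $p$-th power is
at most $Cf\Theta$ on $\Om\cap K$ and at most $Cf$ on $\Om\setminus K$. For the
third, the $p$-th power is at most $C|f\one_\Om-g\one_K|$. All three integrals are
at most $C\sqrt\delta$.
\end{proof}

\section{From the local distance to the gradient distance}\label{sec:gradient}

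\subsection{The two model problems}

In this section $K$ is one of the following sets:
\begin{enumerate}
\item[(H)] $K=\{y_n>s\}$, with $W>0$ on $\overline K$;
\item[(B)] $K=B_\varrho$, with $b>0$.
\end{enumerate}
Constants may depend on $n,p,b$ and $K$. In both cases $y\cdot\nu$ is constant on
$\partial K$. A \emph{symmetry} is a rescaling that preserves $K$, possibly
followed by a change of sign. Let $\M$ be the orbit of $U|_K$ under the symmetries.

From $|\nabla U|^{p-2}\nabla U=-\gamma^{p-1}U^{p_*-1}y$ we get, for all
$\psi\in\dot W^{1,p}(K)$,
\begin{equation}\label{eq:EL}
 \int_K|\nabla U|^{p-2}\nabla U\cdot\nabla\psi
 =\Lambda\int_KU^{p^*-1}\psi+\sigma\int_{\partial K}U^{p_*-1}\psi ,
\end{equation}
where $\Lambda:=nb\gamma^{p-1}$ and $\sigma:=-\gamma^{p-1}y\cdot\nu$. Either number
may be negative. In accordance with \eqref{eq:Ju}, define for
$u\in\dot W^{1,p}(K)$
\[
 J(u):=\frac{n-1}{p\gamma^p}\int_K|\nabla u|^p-(n-1)b\int_K|u|^{p^*}
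 +\int_{\partial K}(y\cdot\nu)\,|u|^{p_*}.
\]
The integral $I_K=\int_KW^{1-n}$ is finite, since $(n-1)p'>n$. The divergence
theorem for $W^{1-n}y$ shows that $J(U)=I_K$. If
$\|u\|_{L^{p^*}(K)}=\|U\|_{L^{p^*}(K)}$, we say that $u$ is \emph{normalized}, and
we define its deficit by
\begin{equation}\label{eq:D}
 \cD(u):=\frac{p\gamma^p}{n-1}\bigl(J(u)-I_K\bigr)
 =\int_K\bigl(|\nabla u|^p-|\nabla U|^p\bigr)
 -\frac{p\sigma}{p_*}\int_{\partial K}\bigl(|u|^{p_*}-U^{p_*}\bigr).
\end{equation}
It is invariant under the symmetries.

\begin{theorem}\label{thm:strong}
Every normalized $u\in\dot W^{1,p}(K)$ has $\cD(u)\ge0$. There are $C,\delta_1>0$
such that, if $\cD(u)<\delta_1$, then
\[
 \inf_{v\in\M}\|\nabla(u-v)\|_{L^p(K)}^{\max\{2,p\}}
 \le C\inf_{v\in\M}\int_K\sG_p\bigl(\nabla v,\nabla(u-v)\bigr)\le C\,\cD(u).
\]
\end{theorem}

\subsection{Local stability in $L^1$}

We reduce to the setting of Sections~\ref{sec:identity} and~\ref{sec:rigidity} as
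follows. Let $u\in C_c^\infty(\R^n)$ and $u_\eps:=(u^2+\eps^2)^{1/2}$. In case (H),
let $Q:=(-\ell,\ell)^{n-1}\times(s,\ell)$, with $\ell>|s|$ so large that $u$ is
supported in $(-\ell,\ell)^n$, and let $K_\rho:=K\cap B_\rho$ with $\rho>|s|$. In
case (B), let $Q:=K_\rho:=K$.

As $\eps\to0$, the quantity $J_{K_\rho}(Q)$ computed for $u_\eps$ tends to $J(u)$.
Indeed, in case (H) we have $h_{K_\rho}(-e_n)=-s$, and the other faces of $Q$
contribute $O(\rho\eps^{p_*})$. As $\rho\to\infty$, we have $I_{K_\rho}\to I_K$ and
$\int_{K_\rho}g\to\int_Kg$. Lemma~\ref{lem:mass} and density now give, for every
$u\in\dot W^{1,p}(K)$,
\begin{equation}\label{eq:massK}
 J(u)\ge\bigl(nm^{1/n'}-(n-1)m\bigr)I_K,\qquad
 m:=\int_K|u|^{p^*}\Big/\int_Kg .
\end{equation}
In particular, $\cD\ge0$.

\begin{lemma}\label{lem:weak}
Let $R\ge|s|+4$ in case \textup{(H)} and $R\ge2\varrho+1$ in case \textup{(B)}.
There are $C_R,\delta_R>0$ with the following property. If $u\in C_c^\infty(\R^n)$
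is normalized and $\cD(u)<\delta\le\delta_R$, then after applying a symmetry to $u$,
\[
 \int_{K\cap B_R}\min\Bigl\{1,\frac{|u-U|}U\Bigr\}\le C_R\sqrt\delta,\qquad
 \int_K|u-U|^{p^*}\le C_R\sqrt\delta+C\int_{K\setminus B_R}g ,
\]
where $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:massK} to $u_+$ and $u_-$, and add. As in Step 2 above, one of them
has small mass. After a change of sign,
\begin{equation}\label{eq:sign}
 \int_Ku_-^{p^*}\le C\delta .
\end{equation}

Take $\rho>2R$ large and then $\eps$ small. Let $\tilde u$ be the multiple of
$u_\eps$ with $\int_Q\tilde u^{p^*}=\int_{K_\rho}g$. We can arrange that
$J_{K_\rho}(Q)\le I_{K_\rho}+C\delta$ for $\tilde u$, and that
$\|\one_Q\tilde u^{p^*}-\one_K|u|^{p^*}\|_{L^1}\le\delta$. Apply
Proposition~\ref{prop:rigidity} to $\tilde u$, $Q$ and $K_\rho$. Its constants do
not depend on $\rho$, $\eps$ or $\ell$.

We claim that the rescaling it provides differs from a symmetry by a rescaling with
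$|\lambda-1|+|x_0|\le C_R\sqrt\delta$. In case (B), part (ii) says that the rescaled
ball differs from $K$ by a set of measure at most $C_R\sqrt\delta$, and the claim
follows. In case (H), the rescaled box has the form $Q'\times(s+d,\ell')$. Let $D$
be the unit ball of $\R^{n-1}$. By (ii), inside the cylinder $D\times(s-1,s+1)$ this
box differs from $K$ by a set of measure at most $C_R\sqrt\delta$. For small
$\delta$, the upper half of the cylinder gives $|Q'\cap D|\ge|D|/2$, $\ell'>s$ and
$d\le C_R\sqrt\delta$. The lower half then gives $-d\le C_R\sqrt\delta$. A vertical
translation by $d$ turns the rescaling into a symmetry, which proves the claim.

The function $g\one_L$ has bounded support and bounded variation. So a rescaling as
in the claim changes it by at most $C_R\sqrt\delta$ in $L^1$. By part (i) and
\eqref{eq:sign}, after a symmetry there is a set $F\subset K$ such that
$\bar u:=u_+\one_F$ satisfies
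\[
 \|\bar u^{p^*}-g\one_L\|_{L^1}\le C_R\sqrt\delta,\qquad
 K\cap B_R\subset L\subset K\cap B_{2R}.
\]
At each point either $\bar u=u$ or $\bar u=0$. In both cases
$\min\{1,|u-U|/U\}\le|\bar u^{p^*}-g|/g$, which gives the first estimate. The
second follows from
\[
 \int_K|u-\bar u|^{p^*}=\int_Kg-\int_K\bar u^{p^*}
 \le\int_K|\bar u^{p^*}-g|,\qquad
 \int_K|\bar u-U|^{p^*}\le\int_K|\bar u^{p^*}-g| . \qedhere
\]
\end{proof}

\subsection{An interpolation inequality for the Taylor remainders}

For $h\in\dot W^{1,p}(K)$, set $\phi:=\min\{1,|h|/U\}$ and
\[
 \cE:=\int_KN(|\nabla U|,|\nabla h|),\qquad
 \cH:=\int_K\sB_{p^*}(U,h)+\int_{\partial K}\sB_{p_*}(U,h),\qquad
 \cX:=\cE+\cH .
\]

\begin{lemma}\label{lem:interp}
For every $\eps>0$ there are $R$ and $C_\eps$ such that, whenever $\cX\le1$,
\[
 \cH\le\eps\cX+C\cX^{p_*/p}+C_\eps\Bigl(\int_{K\cap B_R}\phi\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
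\textbf{Step 1: a Hardy inequality.}
Let $\Psi(t):=t^2/2$ for $|t|\le1$, and $\Psi(t):=|t|-1/2$ otherwise. The function
$\psi:=U\Psi(h/U)$ satisfies
\[
 0\le\psi\le|h|,\qquad
 \nabla\psi=\Psi'(h/U)\nabla h-\tfrac12\phi^2\nabla U,\qquad
 |\Psi'(h/U)|=\phi .
\]
So it is admissible in \eqref{eq:EL}. By \eqref{eq:GB}, $\Psi\le C_q\sB_q(1,\cdot)$
for every $q>1$. Hence the right side of \eqref{eq:EL} is at most $C\cH$ in
absolute value, and
\[
 \frac12\int_K|\nabla U|^p\phi^2\le\int_K|\nabla U|^{p-1}|\nabla h|\phi+C\cH .
\]
Using \eqref{eq:Y1}, we conclude that
\begin{equation}\label{eq:hardy}
 \int_K|\nabla U|^p\phi^2+\int_K|\nabla U|^{p-1}|\nabla h|\phi\le C\cX .
\end{equation}

\smallskip\noindent\textbf{Step 2: large values of $h/U$.}
Let $k:=(|h|-U)_+$. On $\{k>0\}$ we have $\phi=1$. So \eqref{eq:Y3} and
\eqref{eq:hardy} give $\int_K|\nabla k|^p\le C\cX$. In case (B) we also have
$\int_Kk\le\int_K\psi\le C\cH$. By the Sobolev and trace inequalities,
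$\int_Kk^{p^*}+\int_{\partial K}k^{p_*}\le C\cX^{p_*/p}$. Thus, by \eqref{eq:GB},
\begin{equation}\label{eq:split}
 \cH\le C\int_KU^{p^*}\phi^2+C\int_{\partial K}U^{p_*}\phi^2+C\cX^{p_*/p}.
\end{equation}
In the remaining steps we use the bound
$U|\nabla\phi|\le|\nabla h|+\phi|\nabla U|$.

\smallskip\noindent\textbf{Step 3: the tails.}
In case (B), take $R>\varrho$; there is then no tail. In case (H), for large $|y|$,
\[
 |\nabla U|\asymp U/|y|,\qquad |\nabla U|^p\asymp U^{p_*}\asymp|y|^{p'}U^{p^*}.
\]
For large $R$, \eqref{eq:hardy} therefore gives
$\int_{K\setminus B_R}U^{p^*}\phi^2\le CR^{-p'}\cX$. Let $\eta$ be a cutoff which
vanishes on $B_{R/2}$, equals $1$ outside $B_R$, and has $|\nabla\eta|\le C/|y|$.
Then
\begin{align*}
 \int_{\partial K\setminus B_R}U^{p_*}\phi^2
 &\le\int_K\bigl|\partial_n(\eta U^{p_*}\phi^2)\bigr|\\
 &\le C\int_{K\setminus B_{R/2}}
 \frac{|\nabla U|^p\phi^2+|\nabla U|^{p-1}|\nabla h|\phi}{|y|}\le\frac CR\,\cX .
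\end{align*}
Fix $R$ so that the two tails contribute at most $\eps\cX/2$ to \eqref{eq:split}.

\smallskip\noindent\textbf{Step 4: the bounded region.}
Let $G:=K\cap B_R$; constants now depend on $R$. On $G$ we have $U\asymp1$ and
$|\nabla U|\asymp|y|^{1/(p-1)}$. Put $\beta:=(p-2)_+/(p-1)<1$. By \eqref{eq:Y2},
for every $\eps'>0$,
\[
 \|\phi^2\|_{W^{1,1}(G)}\le C\int_G\bigl(\phi|\nabla h|+\phi^2\bigr)
 \le\eps'\cE+C_{\eps'}\int_G(1+|y|^{-\beta})\phi^2 .
\]
The weight lies in $L^{q'}(G)$ for some finite $q'>n$, whose conjugate exponent
satisfies $1<q<n'$. We use H\"older's inequality, interpolate between $L^{1/2}$ and
$L^{n'}$, and apply the Sobolev inequality on $G$. For every $\eps''>0$ this gives
\[
 \int_G(1+|y|^{-\beta})\phi^2\le C\|\phi^2\|_{L^q(G)}
 \le\eps''\|\phi^2\|_{W^{1,1}(G)}+C_{\eps''}\Bigl(\int_G\phi\Bigr)^2 .
\]
Choosing $\eps''=1/(2C_{\eps'})$, we get
$\|\phi^2\|_{W^{1,1}(G)}\le2\eps'\cE+C'_{\eps'}(\int_G\phi)^2$. By the $W^{1,1}$
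trace inequality, this norm controls the parts of both integrals in
\eqref{eq:split} that lie in $B_R$. It remains to take $\eps'$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}

We have already seen that $\cD\ge0$. The $W^{1,1}$ trace inequality for $|h|^{p_*}$
and the relation $(p_*-1)p'=p^*$ give
\begin{equation}\label{eq:traceint}
 \int_{\partial K}|h|^{p_*}\le
 C\|h\|_{L^{p^*}}^{p_*-1}\bigl(\|\nabla h\|_{L^p}+\|h\|_{L^{p^*}}\bigr)
 \qquad\text{for all }h\in\dot W^{1,p}(K).
\end{equation}
Applied to $u$, this shows that $\|\nabla u\|_{L^p}\le C$ whenever $\cD(u)\le1$.

The first inequality of the theorem now follows from \eqref{eq:GB}. For $p\ge2$ one
has $N(a,z)\ge z^p$. For $p<2$, H\"older's inequality gives
$(\int z^p)^{2/p}\le(\int(a+z)^p)^{(2-p)/p}\int N(a,z)$.

The norm $\|\nabla v\|_{L^p}$ is constant on $\M$, so both sides of the second
inequality are continuous in $u$. We may therefore assume that
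$u\in C_c^\infty(\R^n)$. Write $h=u-U$. By \eqref{eq:EL}, \eqref{eq:D} and the
normalization,
\begin{equation}\label{eq:exact}
 \int_K\sG_p(\nabla U,\nabla h)=\cD(u)+\frac{p\Lambda}{p^*}\int_K\sB_{p^*}(U,h)
 +\frac{p\sigma}{p_*}\int_{\partial K}\sB_{p_*}(U,h).
\end{equation}
Hence $\cX\le C_0(\cD(u)+\cH)$ for some constant $C_0$. Apply
Lemma~\ref{lem:interp} with $\eps=1/(4C_0)$, and call the resulting radius $R_1$.
Since $p_*>p$, there is $\eta_0>0$ such that
\begin{equation}\label{eq:absorb}
 \cX\le\eta_0\quad\Longrightarrow\quad
 \cX\le C\cD(u)+C\Bigl(\int_{K\cap B_{R_1}}\phi\Bigr)^2 .
\end{equation}
Next, $\sB_q(U,h)\le C(U^{q-1}|h|+|h|^q)$. By H\"older's inequality and
\eqref{eq:traceint}, there is $\eta_1>0$ such that $\cX\le\eta_0$ whenever
$\cD(u)\le\eta_1$ and $\int_K|h|^{p^*}\le\eta_1$.

Choose $R\ge R_1$ so large that the last term in Lemma~\ref{lem:weak} is at most
$\eta_1/2$. Then choose $\delta_1\le\min\{\delta_R,\eta_1\}$ with
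$C_R\sqrt{\delta_1}\le\eta_1/2$. Let $\cD(u)<\delta\le\delta_1$, and apply to $u$
the symmetry given by Lemma~\ref{lem:weak}. Then $\cX\le\eta_0$, and
\eqref{eq:absorb} gives $\cE\le C\delta$. Undoing the symmetry, we find $v\in\M$
with $\int_K\sG_p(\nabla v,\nabla(u-v))\le C\delta$. Letting $\delta$ decrease to
$\cD(u)$ completes the proof. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

The optimality of the exponents was shown in Remark~\ref{rem:sharp}. In
Theorems~\ref{thm:main}--\ref{thm:domain} the distances on the right-hand sides are
bounded by constants. It is therefore enough to treat small deficits. In that
regime, the difference of two gradient norms is comparable to the difference of
their $p$-th powers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a model of type (H) or (B), according to $\Om$, with
$\|U\|_{L^{p_*}(\partial K)}=T\|U\|_{L^{p^*}(K)}$. For the half-space it exists by
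the result of \cite{MN} recalled in the introduction. For the ball, take $b=1$. The
ratio of the two norms is continuous in $\varrho$, and it tends to $\TB$ as
$\varrho\to0$ and to $0$ as $\varrho\to\infty$.

We may assume that $\Om=K$. Put $M:=\|U\|_{L^{p^*}(K)}$. If $u\in\cA_K(T)$, then
$Mu$ is normalized, and the boundary term in \eqref{eq:D} vanishes:
\[
 \cD(Mu)=M^p\|\nabla u\|_{L^p(K)}^p-\|\nabla U\|_{L^p(K)}^p .
\]
Since $\cD\ge0$, we get $\Phi_K(T)=\|\nabla U\|_{L^p(K)}/M>0$ and
$M^{-1}\M\subset\M_K(T)$. Theorem~\ref{thm:strong} now gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $K=B_\varrho$, $b=1$ and $M$ be as in the preceding proof, and let
$R:=2\varrho+1$. We have $h_K\equiv\varrho$ on unit vectors. So, for
$u\in\cA_\Om(T)$ with $u\ge0$, the right side of \eqref{eq:Ju}, evaluated for $Mu$
with $E=\Om$ and $L=K$, equals
\[
 I_K+\frac{(n-1)M^p}{p\gamma^p}\bigl(\|\nabla u\|_{L^p(\Om)}^p-\PB(T)^p\bigr)
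 =:I_K+\delta_* .
\]
Let $\delta_*<\delta\le1$. Approximate $Mu$ in $W^{1,p}(\Om)$ by restrictions of
positive smooth functions with the same $L^{p^*}(\Om)$ norm. Eventually these
satisfy the hypotheses of Proposition~\ref{prop:rigidity}. We use parts (i) and
(iii), together with the inequality $|t_1-t_2|^{p^*}\le|t_1^{p^*}-t_2^{p^*}|$ for
$t_1,t_2\ge0$. The norms involved are invariant under rescalings, and a rescaling
maps $\one_KU/M$ to $\one_Bv_B$ for some ball $B$. Hence
\[
 \inf_B\Bigl(\|\one_\Om u-\one_Bv_B\|_{L^{p^*}}^{p^*}
 +\|\one_\Om\nabla u-\one_B\nabla v_B\|_{L^p}^p\Bigr)\le C\sqrt\delta .
\]
Let $\delta$ decrease to $\delta_*$, and recall that
$\|\nabla u\|_{L^p(\Om)}\ge\PB(T)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Keep the notation of the preceding proof. Let $\delta$ be a small number with
\[
 \delta>\frac{(n-1)M^p}{p\gamma^p}\bigl(\Phi_\Om(T)^p-\PB(T)^p\bigr).
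\]
Replacing an almost minimizer by its absolute value and approximating, we may apply
Proposition~\ref{prop:rigidity}. Both $\alpha(\Om)$ and $C_\Om$ are invariant under
rescalings. So it suffices to show that the rescaled domain satisfies
$|\Om\triangle K|\le C\sqrt\delta$.

For convex $\Om$ this is part (ii). For connected $\Om$, let constants depend on an
upper bound for $C_\Om$, and take $\chi$ from part (iii). Then
$|K\setminus\Om|\le C\sqrt\delta$, and
$\|\chi-t\|_{L^{n'}(\Om)}\le C\sqrt\delta$ for some $t\in\R$. Comparing $\chi$ with
$1$ and with $t$ on $\Om\cap K$, we see that $t\ge1/2$ for small $\delta$. At each
point of $\Om\setminus K$, either $|\chi|\ge1/4$ or $|\chi-t|\ge1/4$. Chebyshev's
inequality gives $|\Om\setminus K|\le C\sqrt\delta$.
\end{proof}

We end with two consequences of Theorem~\ref{thm:strong}. For $n\ge3$, the first is
the main theorem of \cite{MZZ}.

\begin{corollary}\label{cor:trace}
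Let $n\ge2$ and $1<p<n$. Let $S_{\mathrm T}$ be the best constant and
$\M_{\mathrm T}$ the set of extremals of the Sobolev trace inequality on $\R^n_+$.
If $u\in\dot W^{1,p}(\R^n_+)$ has nonzero trace, then
\[
 \frac{\|\nabla u\|_{L^p(\R^n_+)}}{\|u\|_{L^{p_*}(\partial\R^n_+)}}-S_{\mathrm T}
 \ge c(n,p)\inf_{v\in\M_{\mathrm T}}
 \left(\frac{\|\nabla(u-v)\|_{L^p}}{\|\nabla u\|_{L^p}}\right)^{\max\{2,p\}} .
\]
\end{corollary}

\begin{proof}
Use model (H) with $b=0$ and $s=1$. Then $U$ is an extremal \cite{Nazaret}, and
\eqref{eq:EL} gives $\int_K|\nabla U|^p=\sigma\int_{\partial K}U^{p_*}=:E_0$. Move
$u$ to $K$ and normalize it. Put
$\tau:=\|u\|_{L^{p_*}(\partial K)}/\|U\|_{L^{p_*}(\partial K)}$, and write the left
side of the asserted inequality as $\eps S_{\mathrm T}$. We may assume that $\eps$
is small. By \eqref{eq:D} and the concavity of $t\mapsto t^{p/p_*}$,
\[
 0\le\frac{\cD(u)}{E_0}=(1+\eps)^p\tau^p-1-\frac p{p_*}(\tau^{p_*}-1)
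 \le\bigl((1+\eps)^p-1\bigr)\tau^p .
\]
Since $p_*>p$, the first inequality bounds $\tau$ from above. So
$\cD(u)\le C\eps$, and Theorem~\ref{thm:strong} gives
$\inf_{v\in\M}\|\nabla(u-v)\|_{L^p}^{\max\{2,p\}}\le C\eps$. In particular
$\|\nabla u\|_{L^p}\ge c$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:nondeg}
In either model, let $\psi\in C_c^\infty(\R^n)$ be constant near the origin, with
$\int_KU^{p^*-1}\psi=0$. Then the second variation
\begin{align*}
 \mathcal Q(\psi):={}&\int_K\Bigl(|\nabla U|^{p-2}|\nabla\psi|^2
 +(p-2)|\nabla U|^{p-4}(\nabla U\cdot\nabla\psi)^2\Bigr)\\
 &-(p^*-1)\Lambda\int_KU^{p^*-2}\psi^2-(p_*-1)\sigma\int_{\partial K}U^{p_*-2}\psi^2
\end{align*}
satisfies
\[
 \mathcal Q(\psi)\ge c\inf_{Z\in T_U\M}\int_K|\nabla U|^{p-2}|\nabla(\psi-Z)|^2 ,
\]
with $c>0$ independent of $\psi$. Here $T_U\M=\{0\}$ in case \textup{(B)}.
\end{corollary}

\begin{proof}
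Let $u_\eps=c_\eps(U+\eps\psi)$ be normalized, so that $c_\eps=1+O(\eps^2)$. By
\eqref{eq:exact}, $\cD(u_\eps)=\frac p2\eps^2\mathcal Q(\psi)+o(\eps^2)$.
Theorem~\ref{thm:strong} gives $v_\eps\in\M$ with
\begin{equation}\label{eq:fatou}
 \int_KN\bigl(|\nabla v_\eps|,|\nabla(u_\eps-v_\eps)|\bigr)
 \le C\eps^2\mathcal Q(\psi)+o(\eps^2).
\end{equation}
In particular $v_\eps\to U$, so the parameters of $v_\eps$ converge to those of $U$.
Fix a closed ball in $K\setminus\{0\}$. On this ball, \eqref{eq:fatou} gives
$\|\nabla(v_\eps-U)\|_{L^2}=O(\eps)$. By analyticity, no nonzero element of $T_U\M$
is constant on the ball. Hence the parameters converge at the rate $O(\eps)$. Along
a subsequence, $\nabla(v_\eps-U)/\eps\to\nabla Z$ in $K\setminus\{0\}$ for some
$Z\in T_U\M$. Divide \eqref{eq:fatou} by $\eps^2$ and apply Fatou's lemma.
\end{proof}

\end{document}
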